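# An elementary proof of the Kazhdan–Lusztig character formula for symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kashiwara–Tanisaki character formula using the Kac–Kazhdan theorem and linear algebra. The key step is a maximum principle: comparing a pair of singular vectors shows that certain maps between Euclidean spaces are strict contractions.

## 1. Introduction

### The theorem

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex symmetrizable Kac–Moody algebra, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and Weyl group $\mathbf W$. Put $Q^+=\sum\mathbb Z_{\ge0}\alpha_i$. Fix a standard invariant form, and fix $\rho$ with $(\rho,\alpha_i^\vee)=1$. Write $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $M(\lambda)$ be the Verma module and $L(\lambda)$ its simple quotient.

Fix $\lambda\in\mathfrak h^*$ and put $\Lambda=\lambda+\rho$. Let $\Phi$ be the set of real roots $\beta$ with $(\Lambda,\beta^\vee)\in\mathbb Z$. Their reflections generate the integral Weyl group $W$. It is a Coxeter group whose simple reflections $s\in S$ are the reflections in those $\alpha_s\in\Phi^+$ for which $s$ permutes $\Phi^+\setminus\{\alpha_s\}$. The set $S$ may be infinite.

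The length $\ell$, the Bruhat order and the Kazhdan–Lusztig polynomials $P_{y,x}$ always refer to $(W,S)$. The inverse polynomials are defined by $\sum_y(-1)^{\ell(y)-\ell(w)}Q_{w,y}P_{y,x}=\delta_{w,x}$.

**Theorem.** *Assume that*

* **(H1)** $2(\Lambda,\beta)\ne(\beta,\beta)$ *for every positive imaginary root* $\beta$;
* **(H2)** $(\Lambda,\beta^\vee)\notin\mathbb Z_{\le0}$ *for every positive real root* $\beta$.

*Then for every $w\in W$,*
$$\operatorname{ch}M(w\cdot\lambda)=\sum_{x\ge w}P_{w,x}(1)\operatorname{ch}L(x\cdot\lambda),$$
$$\operatorname{ch}L(w\cdot\lambda)=\sum_{y\ge w}(-1)^{\ell(y)-\ell(w)}Q_{w,y}(1)\operatorname{ch}M(y\cdot\lambda).$$

This contains the main theorem of Kashiwara–Tanisaki [KT, Theorem 1.1], which also assumes that $\lambda$ is rational and has trivial stabilizer in $\mathbf W$.

### Previous proofs

In finite type the formula was conjectured in [KL] and proved in [BB, BK]. The integral Kac–Moody case is due to Kashiwara, Kashiwara–Tanisaki and Casian. The proof in [KT] uses twisted $D$-modules on an infinite-dimensional flag scheme and Saito's mixed Hodge modules.

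The simplest later route I know, which does not need rationality either, follows Soergel's program [So]. It has two halves.

1. Fiebig [F1–F4] identifies deformed projective modules in non-critical blocks with Braden–MacPherson sheaves [BM] and with Soergel bimodules. This uses the center of deformed category $\mathcal O$, Kac–Moody translation functors, the tilting equivalence and Soergel's structure functor.
2. The ranks of the stalks are computed by intersection cohomology [BM] or by the theorem of Elias–Williamson [EW]. The latter uses Soergel's Hom formula, Rouquier complexes, and an induction on global hard Lefschetz and Hodge–Riemann statements for a deformed Lefschetz operator.

Williamson [Wi] proved local Hodge–Riemann relations in a sequel that builds on [EW].

### What is new

The contribution is the proof, which replaces both halves by short direct arguments.

* **The stalk computation (§§2–5)** is a single induction on local Hodge–Riemann relations. Its inductive step says that one linear map has norm less than $1$, and this follows from a maximum principle (Proposition 5). There is no geometry, global Hodge theory, deformation of Lefschetz operators, Rouquier complex or Hom formula.
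* **The link with $\mathfrak g$ (§§6–7)** uses only Verma modules. The duals of their $\mu$-weight spaces form a sheaf on $W$, and decomposing this sheaf gives the character formula in weight $\mu$. We need no blocks, projective or tilting modules, or translation functors for $\mathfrak g$.

Several ideas are borrowed, although everything we use about them is proved below. The sheaves and their translation come from [BM, So, F3, F4]. The local forms, their sign pattern and the study of pairs $\{y,ys\}$ come from [Wi]. Factoring a linear operator as a sum of terms $\varphi^*\varphi$ comes from [EW, Wi], following de Cataldo and Migliorini. Complex powers of $f_i$ come from [MFF] and also appear in [KT]. The functional $\chi$ is suggested by Backelin's Whittaker description of Soergel's functor [Ba].

### What is quoted

We use textbook facts on roots, Verma modules and Coxeter groups [Kac, MP, Dy, Hu], in particular the following.

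* The reflections of $W$ are the $s_\beta$ with $\beta\in\Phi^+$. We have $s_\beta y>y$ if and only if $y^{-1}\beta>0$. Exactly $\ell(y)$ roots $\beta\in\Phi^+$ have $s_\beta y<y$.
* *Lifting property.* The set $\{\ge y\}$ is stable under right multiplication by $s$ if $ys>y$, and $\{\le y\}$ is stable if $ys<y$.
* The positive imaginary roots are stable under $\mathbf W$ and under positive integer multiples. Hence (H1) implies
$$2(w\Lambda,\beta)\neq n(\beta,\beta)\qquad(w\in\mathbf W,\ n\ge1,\ \beta\text{ positive imaginary}).\tag{1}$$

We use the definition of $P_{y,x}$ from [KL]. The Hecke algebra has basis $t_y$, with $(t_s+1)(t_s-q)=0$. The element $\mathbf c_x=q^{-\ell(x)/2}\sum_{y\le x}P_{y,x}(q)t_y$ is the unique bar-invariant element of this form with $P_{x,x}=1$ and $\deg P_{y,x}<(\ell(x)-\ell(y))/2$ for $y<x$.

The only other input is the Kac–Kazhdan theorem [KK, Theorems 1 and 2]. Put $M_\xi=M(\xi-\rho)$. A *singular vector of type* $\xi'$ is a nonzero vector of weight $\xi'-\rho$ killed by $\mathfrak n^+$.

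**(KK1)** Up to a nonzero constant, the Shapovalov determinant of $M_\xi$ in weight $\xi-\rho-\gamma$ is
$$\prod_{\beta>0}\prod_{n\ge1}\bigl(2(\xi,\beta)-n(\beta,\beta)\bigr)^{\dim\mathfrak g_\beta\,\cdot\,\dim U(\mathfrak n^+)_{\gamma-n\beta}}.$$

**(KK2)** If $M_\xi$ has a singular vector of type $\xi'$, then $\xi'$ is reached from $\xi$ by finitely many steps $\nu\mapsto\nu-n\beta$, where $\beta$ is a positive root, $n\ge1$ and $2(\nu,\beta)=n(\beta,\beta)$.

## 2. Sheaves on $W$

Draw an edge $y\xrightarrow{\beta}y'$ whenever $\beta\in\Phi^+$ and $y'=s_\beta y>y$. The edges at a vertex have pairwise non-proportional labels. By (H2), along each edge
$$y\Lambda-y'\Lambda=n\beta,\qquad n=(y\Lambda,\beta^\vee)\in\mathbb Z_{>0}.\tag{2}$$

Let $R$ be the real polynomial ring on the $\alpha_i$, graded by $\deg\alpha_i=1$. Let $\mathfrak m$ be its graded maximal ideal and $K$ its fraction field. Define a ring homomorphism $\operatorname{ev}:R[\Phi^{-1}]\to\mathbb R$ by $\alpha_i\mapsto(\rho,\alpha_i)$. It is positive on $Q^+\setminus\{0\}$.

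### Pure sheaves

A *sheaf* $B$ consists of

* non-negatively graded free $R$-modules $B_y$ of finite rank ($y\in W$), almost all zero;
* a degree $0$ linear map $r:B_y\to B_{y'}/\beta B_{y'}$ for each edge $y\xrightarrow\beta y'$.

A *section* over $X\subset W$ is a family $(b_y)_{y\in X}$ with $r(b_y)=b_{y'}\bmod\beta$ for every edge in $X$. Write $\Gamma(X,B)$ for the sections and put $\Gamma(B)=\Gamma(W,B)$. A *morphism of degree* $m$ is a family of degree $m$ maps of stalks commuting with the maps $r$.

Let $N_y\subset B_y$ be the common kernel of the maps $r$ on edges leaving $y$. If $g$ is an endomorphism of $B$, then
$$gB_z\subset N_z\quad\text{whenever $z$ is maximal with }g_z\ne0.\tag{3}$$

Call $B$ *pure* if

* **(P1)** every element of a stalk is the value of a global section;
* **(P2)** every section over an upper set extends to $W$.

Call a vertex $y$ *extendable* if every section over $\{>y\}$ extends to $y$. If $U'\subset U$ are upper sets and all vertices of $U\setminus U'$ are extendable, then sections extend from $U'$ to $U$. Indeed, first extend by zero outside a finite lower set containing the support of $B$, and then add maximal missing vertices one at a time. So (P2) holds if all vertices are extendable.

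**Lemma 1.** *Let $B,C$ be pure, with $C$ supported on $\{\le z\}$. Every homogeneous $R$-linear map $B_z\to C_z$ extends to a morphism $\varphi:B\to C$.*

*Proof.* Put $\varphi_y=0$ for $y\not\le z$. This defines $\varphi$ on the upper set $U=W\setminus\{<z\}$. Let $y$ be maximal outside $U$. Extend each element $b_y$ of a homogeneous basis of $B_y$ to a homogeneous global section $b$. Extend $\varphi(b|_U)$ to a homogeneous global section $c$, and put $\varphi(b_y)=c_y$. This commutes with the maps $r$. Add $y$ to $U$ and repeat. ∎

### Polarizations

A *polarization of weight* $n$ on a pure sheaf is a family of symmetric bilinear forms $\langle\,,\rangle_y:B_y\times B_y\to R[\Phi^{-1}]$ of degree $-n$ with the following property: $\Gamma(B)$ is its own dual $R$-lattice in $\bigoplus_yB_y\otimes K$ for the form $\sum_y\langle\,,\rangle_y$. In particular each form is nondegenerate over $K$.

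Let $\varphi:B\to C$ be a morphism of degree $m$ between polarized sheaves of weights $n_B,n_C$. Its stalkwise adjoint $\varphi^*$ maps $\Gamma(C)$ into $\Gamma(B)$. By (P1), $\varphi^*$ is therefore a morphism. Its degree is $m+n_B-n_C$.

Let $\pi_y$ be the product of the labels of the $\ell(y)$ edges entering $y$.

**Lemma 2.** *In a polarized sheaf, $\pi_y\langle\,,\rangle_y$ is a perfect pairing $N_y\times B_y\to R$. So if $B_y$ has a basis in degrees $k_j$, then $N_y$ has a basis in degrees $n-\ell(y)-k_j$.*

*Proof.* By (P1) and self-duality, the dual lattice of $B_y$ consists of the global sections supported at $y$. These are the elements of $N_y$ that are divisible in $B_y$ by every entering label. The labels at $y$ are pairwise coprime, so this lattice is $\pi_yN_y$. ∎

### Hodge sheaves

Put $V_y=B_y\otimes_{\operatorname{ev}}\mathbb R$, with the induced real form. Let $F^k_y\subset V_y$ be the image of the degree $k$ part of $B_y$. Then $F^{k-1}_y\subset F^k_y$, and the quotient is the degree $k$ part of $B_y/\mathfrak mB_y$.

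A polarized sheaf is *Hodge* if for each $y$ there is an orthogonal decomposition $V_y=\bigoplus_kH^k_y$ such that
$$F^k_y=\bigoplus_{j\le k}H^j_y,\qquad |v|^2:=(-1)^{k+\ell(y)}\langle v,v\rangle_y\ \text{ is positive definite on }H^k_y.$$
Necessarily $H^k_y=F^k_y\cap(F^{k-1}_y)^\perp$. Hence orthogonal direct summands of Hodge sheaves are Hodge.

We identify the Euclidean space $H^k_y$ with the degree $k$ part of $B_y/\mathfrak mB_y$. Reduction modulo $\mathfrak m$ then gives two kinds of maps.

* A morphism $\varphi$ of degree $m$ gives maps $[\varphi]:H^k_y\to H^{k+m}_y$. They are the top components of the map induced by $\varphi$ on $V_y$.
* For $s\in S$ and $y<ys$, the edge $y\to ys$ gives maps $T_s:H^k_y\to H^k_{ys}$.

The maps $T_s$ commute with all $[\varphi]$. Write $\|T_s\|$ for their largest operator norm, over all $y<ys$ and all $k$. A superscript $t$ denotes the Euclidean transpose.

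**Definition.** An *IC sheaf for* $x$ is a Hodge sheaf of weight $\ell(x)$, supported on $\{\le x\}$, with $B_x=R$, and with $B_y$ generated in degrees $<(\ell(x)-\ell(y))/2$ for $y<x$.

By Lemma 2, an IC sheaf for $x$ satisfies $\pi_x\langle1,1\rangle_x\in\mathbb R^\times$, and for $y<x$
$$N_y\text{ is generated in degrees }>(\ell(x)-\ell(y))/2;\quad\text{hence }N_y\subset\mathfrak mB_y.\tag{4}$$

## 3. Translation

Fix $s\in S$ and put $a(y)=y\alpha_s\in R$. Then $a(ys)=-a(y)$. If $y<ys$, then $a(y)$ is the label of $y\to ys$. Along any edge $y\xrightarrow\beta y'$ we have $a(y)\equiv a(y')\bmod\beta$, so pointwise multiplication by $a$ preserves sections.

Let $B$ be polarized of weight $n$. Put
$$C_y=C_{ys}=\Gamma(\{y,ys\},B)\subset B_y\oplus B_{ys},\qquad \langle\,,\rangle^C_y=\frac{\langle\,,\rangle_y+\langle\,,\rangle_{ys}}{a(y)}.$$
For $y<ys$ there is an exact sequence
$$0\to a(y)B_{ys}\to C_y\to B_y\to0,\tag{5}$$
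so $C_y$ is graded free.

**Lemma 3.** *With the edge maps defined below, $C$ is a pure sheaf, polarized of weight $n+1$.*

*Proof.* The restriction $\Gamma(B)\to C_y$ is onto. This follows from (5) and (P1), because for $b\in\Gamma(B)$ the section $(a(y)-a)b$ restricts to $(0,2a(y)b_{ys})$.

*Edge maps.* On $y\to ys$ use reduction modulo $a(y)$. Any other edge $y\xrightarrow\beta y'$ has a companion $ys\xrightarrow\beta y's$, and $\beta$ is prime to $a(y')$. Hence $C_{y'}/\beta$ embeds in $B_{y'}/\beta\oplus B_{y's}/\beta$. The map $r\oplus r$ sends $C_y$ into this submodule, since $\Gamma(B)\to C_y$ is onto. Use it for both edges.

*Sections.* Let $X=Xs$. For $b\in\Gamma(X,B)$ define $\tilde b\in\Gamma(X,C)$ by $\tilde b_y=b|_{\{y,ys\}}$. These are exactly the sections fixed by the involution $(c_y)\mapsto(c_{ys})$.

An anti-invariant section $c$ satisfies $c_y\equiv-c_y\bmod a(y)$. So $c=ac'$ for an invariant family $c'$. This family is a section, because $a(y)\equiv a(y')\not\equiv0\bmod\beta$ along the edges between different cosets. Thus every section of $C$ over $X$ is uniquely of the form
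$$\tilde b+a\tilde b',\qquad b,b'\in\Gamma(X,B).\tag{6}$$
In particular (P1) holds, and sections over $s$-stable upper sets extend to $W$.

*Property (P2).* Let $y<ys$. The set $U=\{>y\}\setminus\{ys\}$ is an $s$-stable upper set. Given a section $c$ over $\{>y\}$, subtract a global section so that $c|_U=0$. Then $c_y:=c_{ys}$ extends it. So every $y$ with $y<ys$ is extendable.

By the lifting property, every $w\in U\setminus\{>ys\}$ has $w<ws$. Hence a section over $\{>ys\}$ extends to $U$, and then to $W$. So $ys$ is extendable too.

*Polarization.* For global sections $b,b'$ of $B$, summing over $W$ gives
$$\langle\tilde b,\tilde b'\rangle=\langle a\tilde b,a\tilde b'\rangle=0,\qquad\langle\tilde b,a\tilde b'\rangle=2\langle b,b'\rangle.$$
By (6), $\Gamma(C)$ is self-dual. ∎

**Lemma 4.** *If $B$ is Hodge and $\|T_s\|<1$ on $B$, then $C$ is Hodge and $\|T_s\|\le1$ on $C$.*

*Proof.* Let $y<ys$ and $T=T_s$. We have $V_y(C)=V_y\oplus V_{ys}$. Up to the positive factor $\operatorname{ev}a(y)^{-1}$, the form on $H^k_y\oplus H^k_{ys}$ is
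$$(v,w)\mapsto(-1)^{k+\ell(y)}\bigl(|v|^2-|w|^2\bigr).$$
Since $\|T\|<1$, this space is the orthogonal sum of $G^k=\{(v,Tv)\}$ and $J^k=\{(T^tw,w)\}$. The form is definite of sign $(-1)^{k+\ell(y)}$ on $G^k$, and definite of the opposite sign on $J^k$.

Since $C_y\supset a(y)(B_y\oplus B_{ys})$, the space $F^k_y(C)$ contains $F^{k-1}_y\oplus F^{k-1}_{ys}$. By the definition of $C_y$, the quotient is the graph of $T$. Thus
$$F^k_y(C)=F^{k-1}_y\oplus F^{k-1}_{ys}\oplus G^k.$$
So $H^k_y(C)=G^k\oplus J^{k-1}$ is the required decomposition at $y$.

At $ys$ the stalk is the same, while the form and $(-1)^{\ell}$ both change sign. So the same decomposition works, with the same norms, and $T_s$ is the identity. ∎

## 4. The maximum principle

**Proposition 5.** *Let $x<xs$. Suppose that each $z<x$ has an IC sheaf $B(z)$ with $\|T_s\|\le1$. Then $\|T_s\|<1$ on every IC sheaf $B$ for $x$.*

*Proof.* Put $\eta(y)=ys\Lambda-xs\Lambda$, a linear element of $R$. Its values at the two ends of an edge are congruent modulo the label. So multiplication by $\eta$ is a self-adjoint endomorphism of $B$ of degree $1$, and it vanishes at $x$. By (2) and the lifting property,
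$$\operatorname{ev}\eta(z)\ge0\quad(z\le x),\qquad\operatorname{ev}\eta(ys)>\operatorname{ev}\eta(y)\quad(y<ys).\tag{7}$$

**Step 1: factoring $\eta$.** We claim that there is a finite expression
$$\eta=\sum_i\varepsilon_i(-1)^{k_i}\varphi_i^*\varphi_i,\qquad\varepsilon_i=\pm1.\tag{8}$$
Here $\varphi_i:B\to B(z_i)$ has degree $-k_i$, with $z_i<x$ and $\ell(x)-\ell(z_i)=2k_i+1$. Moreover, for each $z$, the functionals $[\varphi_i]:H^{k_i}_z\to\mathbb R$ with $z_i=z$ are linearly independent.

Let $g\neq0$ be any self-adjoint endomorphism of degree $1$ with $g_x=0$. Take $z$ maximal with $g_z\ne0$, and put $d=\ell(x)-\ell(z)$. By (3) and Lemma 2,
$$\psi(b,c)=\pi_z\langle gb,c\rangle_z$$
is an $R$-valued symmetric form on $B_z$, of degree $1-d$. A homogeneous basis of $B_z$ lies in degrees $\le(d-1)/2$. So $\psi$ vanishes on a pair of basis vectors unless both have degree $(d-1)/2$, and then its value is real.

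Diagonalizing gives $\psi=\sum\pm\, l_i\otimes l_i$, where the $l_i:B_z\to R$ are independent real combinations of the coordinates of those basis vectors. By Lemma 1, extend $l_i$ to $\varphi_i:B\to B(z)$. After rescaling the $\varphi_i$ and choosing signs, $g-\sum\pm\varphi_i^*\varphi_i$ vanishes at $z$. It is still self-adjoint of degree $1$, and it agrees with $g$ outside $\{\le z\}$. Starting with $g=\eta$ and working downward proves the claim.

**Step 2: a norm identity.** Put $D_i=[\varphi_i]$ and $E_i=[\varphi_i^*]$. Let $v\in H^k_y(B)$. Then $\varphi_iv\in F^{k-k_i}_y(B(z_i))$. Since $\varphi_i^*$ has degree $k_i+1$ and $v\perp F^{k-1}_y$, we also have $\varphi_iv\perp F^{k-k_i-2}_y$. Therefore
$$\varphi_iv\in H^{k-k_i}_y\oplus H^{k-k_i-1}_y.$$
The first component is $D_iv$. The second is $\pm E_i^tv$, since $\langle\varphi_iv,u\rangle=\langle v,\varphi_i^*u\rangle=\langle v,E_iu\rangle$ for $u\in H^{k-k_i-1}_y$. The form has opposite signs on the two summands, so (8) gives
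$$\operatorname{ev}\eta(y)\,|v|^2=\sum_i\varepsilon_i\bigl(|D_iv|^2-|E_i^tv|^2\bigr).\tag{9}$$

**Step 3: all $\varepsilon_i$ equal $1$.** Let $z$ be one of the $z_i$. Assume inductively that $\varepsilon_i=1$ whenever $z_i>z$. Apply (9) with $y=z$ and $k=(\ell(x)-\ell(z)-1)/2$. Only terms with $z_i\ge z$ contribute.

If $z_i>z$, then $D_iv$ has degree $(\ell(z_i)-\ell(z))/2$, so it vanishes by the degree bound for $B(z_i)$. If $z_i=z$, then $E_i^tv$ has degree $-1$, so it vanishes. Hence, by (7),
$$\sum_{z_i=z}\varepsilon_i|D_iv|^2=\operatorname{ev}\eta(z)\,|v|^2+\sum_{z_i>z}|E_i^tv|^2\ge0.$$
The functionals on the left are independent, so their signs are all $+1$.

**Step 4: the contraction.** Let $D$ be the column of the maps $D_i$, and $E$ the row of the maps $E_i$. They go to and from the spaces $H$ of $\bigoplus_iB(z_i)$, where $T=T_s$ has norm at most $1$. Both commute with $T$. Identity (9) now reads
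$$\operatorname{ev}\eta(y)\,|v|^2=|Dv|^2-|E^tv|^2.$$

Suppose that $T:H^k_y(B)\to H^k_{ys}(B)$ has a singular value $\sigma\ge1$. Choose unit vectors $v,w$ with $Tv=\sigma w$ and $T^tw=\sigma v$. Then
$$\sigma Dw=TDv,\qquad\sigma E^tv=T^tE^tw.$$
Hence $|Dw|\le|Dv|$ and $|E^tv|\le|E^tw|$. It follows that
$$\operatorname{ev}\eta(ys)=|Dw|^2-|E^tw|^2\le|Dv|^2-|E^tv|^2=\operatorname{ev}\eta(y).$$
This contradicts (7). ∎

## 5. Kazhdan–Lusztig polynomials

For a Hodge sheaf of weight $n$, define an element of the Hecke algebra by
$$h(B)=q^{-n/2}\sum_{y,k}(\dim H^k_y)\,q^kt_y.$$

**Proposition 6.** *Every $w\in W$ has an IC sheaf $B(w)$ with $h(B(w))=\mathbf c_w$. For any given $s\in S$, it can be chosen with $\|T_s\|\le1$.*

*Proof.* Induct on $\ell(w)$. For $w=1$ take the single stalk $R$ with $\langle1,1\rangle=1$.

Let $w\ne1$. It suffices to treat each $s$ with $ws<w$. Such an $s$ exists, and once an IC sheaf for $w$ exists, Proposition 5 handles every $s$ with $ws>w$.

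So let $x=ws<w$, and let $C$ be the translate of $B(x)$. By Proposition 5 and Lemma 4, $C$ is Hodge of weight $\ell(w)$, with $\|T_s\|\le1$. It is supported on $\{\le w\}$. From (5) we obtain:

* $C_w=R$;
* $h(C)=\mathbf c_x\mathbf c_s$, since for $y<ys$ both $C_y$ and $C_{ys}$ have graded rank $P_{y,x}+qP_{ys,x}$;
* each $C_z$ is generated in degrees $\le(\ell(w)-\ell(z))/2$. Here we use that $y<ys$ forces $ys\neq x$, so the strict degree bound applies to $B(x)_{ys}$.

Suppose that for some $z<w$, a homogeneous basis of $C_z$ contains a vector of degree $k=(\ell(w)-\ell(z))/2$. Extend its coordinate functional to a morphism $\varphi:C\to B(z)$ of degree $-k$. Then $\varphi^*$ has degree $k$.

The vector $v=\varphi^*(1)\in V_z(C)$ is nonzero, lies in $F^k_z$, and is orthogonal to $F^{k-1}_z$. So $v\in H^k_z$, and
$$\langle\varphi\varphi^*1,1\rangle=\langle v,v\rangle\ne0.$$
Thus $\varphi\varphi^*$ acts on $B(z)_z=R$ by a real number $c\ne0$. The endomorphism $\varphi\varphi^*-c$ has degree $0$ and vanishes at $z$, so it is zero by (3) and (4).

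Therefore $C=\ker\varphi\oplus\varphi^*B(z)$, orthogonally. Replacing $C$ by $\ker\varphi$ subtracts $\mathbf c_z$ from $h(C)$ and preserves the other properties. After finitely many such steps we reach an IC sheaf $B(w)$ with $\|T_s\|\le1$.

The element $h(B(w))=\mathbf c_x\mathbf c_s-\sum m_z\mathbf c_z$, with $m_z\in\mathbb Z$, is bar-invariant and satisfies the strict degree bounds. So it equals $\mathbf c_w$. ∎

## 6. Singular vectors in Verma modules

Let $\chi:U(\mathfrak n^-)\to\mathbb C$ be the algebra homomorphism with $\chi(f_i)=1$ for all $i$. On a Verma module with generator $v$, put $\chi(uv)=\chi(u)$ for $u\in U(\mathfrak n^-)$.

Part (a) of the next lemma is Shapovalov's construction [Sh]. Part (b) is a form of the uniqueness of embeddings of Verma modules. We prove both by one computation.

**Lemma 7.**

(a) *Let $\beta$ be a positive real root and $n\ge1$. There is a polynomial map $\theta$ from the hyperplane $(\xi,\beta^\vee)=n$ to $U(\mathfrak n^-)_{-n\beta}$ such that $\theta(\xi)v\in M_\xi$ is singular and $\chi(\theta(\xi))=1$.*

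(b) *For $y\in W$, every singular vector $m\in M(y\cdot\lambda)$ has $\chi(m)\ne0$.*

*Proof.* Fix $i$ and $\xi$. Put $f=f_i$ and $a=(\xi,\alpha_i^\vee)$. Let $\mathfrak u$ be the sum of the negative root spaces other than $\mathbb Cf$.

Take symbols $f^cv$ ($c\in\mathbb C$) of weight $\xi-\rho-c\alpha_i$. They form a basis of a module over $\mathbb Cf\oplus\mathfrak h\oplus\mathfrak n^+$, with
$$f\cdot f^cv=f^{c+1}v,\qquad e_j\cdot f^cv=\delta_{ij}\,c(a-c)f^{c-1}v.$$
Induction gives a $\mathfrak g$-module $\widehat M=\bigoplus_cU(\mathfrak u)f^cv$. It contains the Verma modules $M_\xi=U(\mathfrak n^-)v$ and $M_{s_i\xi}=U(\mathfrak n^-)f^av$. For $p\in U(\mathfrak u)$ put $\chi(pf^cv)=\chi(p)$. This agrees with $\chi$ on both Verma modules.

For $b\in\mathbb C$ define an operator on $\widehat M$ by the finite sum
$$f^b(pf^cv)=\sum_{k\ge0}\binom bk(\operatorname{ad}f)^k(p)\,f^{b+c-k}v.$$
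With $h_i=[e_i,f_i]$, we have
$$f^bf^{b'}=f^{b+b'},\qquad\chi f^b=\chi,\qquad[e_j,f^b]=\delta_{ij}\,bf^{b-1}(h_i-b+1).$$
Indeed, these identities hold for positive integer exponents, and their coefficients are polynomial in the exponents.

Let $m\in M_\xi$ be singular of type $\xi'$, and put $m'=f^{(\xi',\alpha_i^\vee)}m$. The identities show that $m'$ is singular of type $s_i\xi'$, and that $\chi(m')=\chi(m)$.

Write $m'=\sum_{k\ge0}p_kf^{c+k}v$ with $p_k\in U(\mathfrak u)$ and $p_0\ne0$. Here $c\in a+\mathbb Z$. Since $[e_i,\mathfrak u]\subset\mathfrak u$, the lowest term of $e_im'=0$ gives $c(a-c)=0$. Therefore
$$m'\in M_{s_i\xi}\ \text{ if }a\notin\mathbb Z,\qquad m'\in M_\xi\ \text{ if }a\in\mathbb Z_{>0}.\tag{10}$$

(a) For $\beta=\alpha_j$ take $\theta=f_j^n$. It remains to pass from $\beta\ne\alpha_i$ to $s_i\beta$. Take $m=\theta(\xi)v$. Then $m'=\sum_{k\in\mathbb Z}p'_k(\xi)f^{a+k}v$, a finite sum with coefficients polynomial in $\xi$. By (10), the $p'_k$ with $k<0$ vanish on the dense subset $a\notin\mathbb Z$ of the hyperplane. So they vanish identically, and $\theta'(s_i\xi)=\sum_{k\ge0}p'_k(\xi)f^k$ works for $s_i\beta$.

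(b) By (2) and (a), a path of edges from $1$ to $y$ gives an embedding $M(y\cdot\lambda)\subset M_\Lambda$ preserving $\chi$. So we may assume $y=1$.

Call $\xi$ *good* if it satisfies (H1) and (H2) in place of $\Lambda$. Suppose $\xi$ is good and $M_\xi$ has a singular vector of type $\xi'$. By (1), every step in (KK2) is a real reflection, so $\xi'\in\mathbf W\xi$. If there is at least one step, the last one gives $(\xi',\beta^\vee)=-n$, so $\xi'$ is not good.

If $\xi$ is good, then either $a\in\mathbb Z_{>0}$, or $a\notin\mathbb Z$ and $s_i\xi$ is good. So by (10) we can apply any simple reflection to the type of a singular vector, keeping its value of $\chi$ and staying among Verma modules with good parameter.

The type of $m$ lies in $\mathbf W\Lambda$, so we can move it to $\Lambda$. Since $\Lambda$ is good, the resulting vector is a nonzero multiple of the generator of its Verma module. Hence $\chi(m)\ne0$. ∎

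## 7. Proof of the theorem

Let $A$ be the local ring of the affine space $\mathfrak h^*$ at $0$, with maximal ideal $\mathfrak m_A$ and tautological point $\tau\in\mathfrak h^*\otimes A$. The map $R\to A$, $\beta\mapsto(\tau,\beta)$, is flat. We now use ungraded sheaves over $A$. By flatness, the sheaves $B(x)\otimes_RA$ are pure, and by (4) they satisfy $N_y\subset\mathfrak m_AB_y$ for $y\ne x$.

Let $\mathcal M_y$ be the Verma module over $A$ with highest weight $y\cdot\lambda+\tau$, and extend $\chi$ to it $A$-linearly. For an edge $y\xrightarrow\beta y'$, Lemma 7(a) and (2) give a homomorphism
$$\iota:\mathcal M_{y'}/\beta\to\mathcal M_y/\beta,\qquad uv\mapsto u\,\theta(y\Lambda+\tau)v,\qquad\text{with }\chi\iota=\chi.$$
It is injective modulo $\mathfrak m_A$, because $U(\mathfrak n^-)$ is a domain.

Fix $\mu\in\mathfrak h^*$. Let $\mathcal W_y$ be the $A$-dual of the weight space of $\mathcal M_y$ of weight $\mu+\tau$. It is nonzero exactly on
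$$X=\{y\in W:y\cdot\lambda-\mu\in Q^+\}.$$
By (2), the weights $y\cdot\lambda$ are distinct and lie in $\lambda-Q^+$, and $X$ is a finite lower set. The transposes of the maps $\iota$ make $\mathcal W$ a sheaf. Its edge maps are surjective, by Nakayama's lemma.

Since $\chi\iota=\chi$, each $u\in U(\mathfrak n^+)\otimes A$ defines a global section $\chi_u$ of $\mathcal W$, by
$$(\chi_u)_y(m)=\chi(um).$$
If $u$ has weight $y\cdot\lambda-\mu$, then for weight reasons
$$(\chi_u)_z=0\quad\text{unless}\quad z\cdot\lambda-y\cdot\lambda\in Q^+.\tag{11}$$

**Lemma 8.**

(a) *Every element of $\mathcal W_y$ has the form $(\chi_u)_y$.*

(b) *$N_y(\mathcal W)$ consists of the $(\chi_u)_y$ with $u$ of weight $y\cdot\lambda-\mu$. Its image in $\mathcal W_y/\mathfrak m_A\mathcal W_y$ has dimension $\dim L(y\cdot\lambda)_\mu$.*

*Proof.* (a) Otherwise Nakayama's lemma gives a nonzero $m\in M(y\cdot\lambda)_\mu$ with $\chi(U(\mathfrak n^+)m)=0$. But $U(\mathfrak n^+)m$ contains a singular vector, contradicting Lemma 7(b).

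(b) For $u$ of weight $y\cdot\lambda-\mu$, the pairing $\chi(um)$ is the Shapovalov pairing. Let $N'$ be the image of the resulting map $u\mapsto(\chi_u)_y$. By (11) and (2), $N'\subset N_y$.

By (KK1), (1) and (H2), the determinant of this map is a unit of $A$ times
$$\prod_{y\xrightarrow\beta y'}\beta^{\operatorname{rank}\mathcal W_{y'}}.$$
In particular $N'$ is free.

We compare $N'$ and $N_y$ at each height one prime of $A$. At the prime $(\beta)$ of an edge $y\xrightarrow\beta y'$, the module $\mathcal W_y/N'$ has length $\operatorname{rank}\mathcal W_{y'}$. Its quotient $\mathcal W_y/N_y$ has at least that length, since it surjects onto $\mathcal W_{y'}/\beta$. At all other height one primes both modules vanish. So $N'$ and $N_y$ agree at every height one prime. A free $A$-module is the intersection of these localizations, so $N'=N_y$.

Finally, the Shapovalov pairing at $\tau=0$ has rank $\dim L(y\cdot\lambda)_\mu$. ∎

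**Proposition 9.** *With $m_x=\dim L(x\cdot\lambda)_\mu$,*
$$\mathcal W\cong\bigoplus_{x\in X}\bigl(B(x)\otimes_RA\bigr)^{\oplus m_x}.$$

*Proof.* List $X$ as $y_1,y_2,\dots$ so that the height of $y_j\cdot\lambda-\mu$ weakly increases. By (2), the sets $U_j=(W\setminus X)\cup\{y_1,\dots,y_j\}$ are upper sets.

Every section of $\mathcal W$ over $U_j$ extends to $W$. Indeed, by induction we may subtract a global section and assume that it vanishes on $U_{j-1}$. Its value at $y_j$ then lies in $N_{y_j}$. By Lemma 8(b) and (11), some $\chi_u$ has this value at $y_j$ and vanishes on $U_{j-1}$.

Now suppose that $\mathcal W$ has been identified over $U_{j-1}$ with
$$B=\bigoplus_{i<j}(B(y_i)\otimes A)^{\oplus m_{y_i}}.$$
Put $y=y_j$. Let $I$ be the image of $\Gamma(U_{j-1},\mathcal W)$ in $\bigoplus_{y\xrightarrow\beta y'}\mathcal W_{y'}/\beta$.

In both sheaves, stalk elements and sections over $U_{j-1}$ extend globally. So the edge maps send both $\mathcal W_y$ and $B_y$ onto $I$. Lift $\mathcal W_y\to I$ to a map $\mathcal W_y\to B_y$. Since $N_y(B)\subset\mathfrak m_AB_y$, the lift is surjective by Nakayama's lemma, and so it splits. Thus
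$$\mathcal W_y=B_y\oplus A^m,\qquad N_y(\mathcal W)=N_y(B)\oplus A^m,$$
compatibly with the edge maps. Lemma 8(b) gives $m=m_y$. Since $B(y)$ vanishes on $U_{j-1}$ and has stalk $R$ at $y$, this extends the identification to $U_j$. ∎

Take ranks at $w$ in Proposition 9. By Proposition 6,
$$\dim M(w\cdot\lambda)_\mu=\sum_{x\ge w}P_{w,x}(1)\dim L(x\cdot\lambda)_\mu .$$
As $\mu$ is arbitrary, this is the first formula of the theorem. The second follows from the definition of $Q_{w,y}$, since all sums are finite in each weight. ∎
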